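\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\rm Z}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\AC}{{\rm AC}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\LDC}{{\rm LDC}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{{\upharpoonright}}

\title{Separating AC from DC at every projective level without powerset}
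\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for each $n\geq 2$, every countable model of second-order
arithmetic with dependent choice has an extension with the same ordinals in
which the full choice scheme and $\Sigma^1_n$-dependent choice hold, but
$\Pi^1_n$-dependent choice fails. We can arrange either that dependent choice
fails for a linear preorder or that it holds for all linear preorders. The
resulting theories are equiconsistent with $\Z_2$ and have $\beta$-models as
soon as $\Z_2$ does. The case $n=2$ answers a question of Friedman, Gitman
and Kanovei.
\end{abstract}

\maketitle

\section{Introduction}

Second-order arithmetic $\Z_2$ is the theory of numbers and sets of numbers,
which we call reals, with induction and comprehension for all formulas. The
\emph{choice scheme} $\Sigma^1_\infty$-$\AC$ and the \emph{dependent choice
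scheme} $\Sigma^1_\infty$-$\DC$ consist respectively of the assertions
\begin{align*}
\forall m\,\exists x\,\varphi(m,x)&\rightarrow\exists z\,\forall m\,\varphi(m,z_m),\\
\forall x\,\exists y\,\varphi(x,y)&\rightarrow\exists z\,\forall m\,\varphi(z_m,z_{m+1}).
\end{align*}
Here $z_m$ is the $m$-th real coded by $z$, and $\varphi$ may have parameters.
Restricting $\varphi$ gives the fragments $\Sigma^1_n$-$\DC$ and
$\Pi^1_n$-$\DC$. The scheme $\Pi^1_n$-$\DC$ is equivalent to
$\Sigma^1_{n+1}$-$\DC$, and $\Z_2$ proves $\Sigma^1_2$-$\DC$
\cite[Section VII.6]{Sim}. A \emph{$\beta$-model} is a model whose numbers are
standard and whose well-orders really are well-orders.

Friedman, Gitman and Kanovei \cite{FGK} constructed a $\beta$-model of
$\Z_2+\Sigma^1_\infty$-$\AC$ in which $\Pi^1_2$-$\DC$ fails, a result going
back to \cite{Kan}. Kanovei and Lyubetsky \cite[Theorem 1.1(3)]{KL}, also
building on \cite{Kan}, obtained for every $n\geq2$ a model of
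$\ZF+\AC_\omega$ whose reals satisfy
$$T_n\;=\;\Z_2+\Sigma^1_\infty\text{-}\AC+\Sigma^1_n\text{-}\DC
+\neg\,\Pi^1_n\text{-}\DC.$$
M\"uller and Wcis{\l}o \cite{MW} combined failures of dependent choice with
fragments of projective determinacy. The models of \cite{FGK,KL} come from
generalized iterations of Jensen's forcing over $L$, and their construction
uses a fragment of $\ZFC$ stronger than $\Z_2$. Question 12.1 of \cite{FGK}
asks whether the consistency of $\Z_2$ suffices for the consistency of $T_2$,
and whether a $\beta$-model of $\Z_2$ suffices for a $\beta$-model of $T_2$.
We know of no earlier answer.

We answer both parts positively, for all $n$. We also control the kind of
relation for which dependent choice fails. A \emph{linear preorder} is a
transitive relation under which any two elements of its field are comparable.
The \emph{linear dependent choice scheme} $\LDC$ says that every nonempty
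definable linear preorder on reals without a least element has an infinite
strictly descending sequence. It is a consequence of $\Sigma^1_\infty$-$\DC$.
Let $T_n^{\rm lin}$ be $T_n$ together with the assertion that $\LDC$ fails for
a $\Delta^1_{n+1}$ linear preorder, and let $T_n^{\rm par}$ be $T_n+\LDC$.

\begin{theorem}\label{th:main}
Let $n\geq2$. Every countable model $\M$ of $\Z_2+\Sigma^1_\infty$-$\DC$ has
an extension satisfying $T_n^{\rm lin}$ and an extension satisfying
$T_n^{\rm par}$, both with the same numbers and the same ordinals as $\M$. If
$\M$ satisfies that every real is constructible, then the failing instances of
$\Pi^1_n$-$\DC$ and $\LDC$ are parameter-free.
\end{theorem}

\noindent In particular, over $\Z_2+\Sigma^1_\infty$-$\AC$ the scheme $\LDC$
follows from no level of dependent choice, and it does not imply even
$\Pi^1_2$-$\DC$.

\begin{theorem}\label{th:con}
Let $n\geq2$ and let $T$ be $T_n^{\rm lin}$ or $T_n^{\rm par}$.
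\begin{enumerate}
\item If $\Z_2$ is consistent, then so is $T$.
\item If $\Z_2$ has a $\beta$-model, then $T$ has a $\beta$-model with the
same ordinals as the minimal $\beta$-model of $\Z_2$.
\item $T$ is conservative over $\Z_2$ for $\Pi^1_3$-sentences, but not for
$\Pi^1_4$-sentences.
\end{enumerate}
\end{theorem}

The proof does not use Jensen's forcing. Given a class structure, we attach a
Cohen subset of $\Ord$ to each of its points. Each atomic fact about the
structure then determines a branch through a tree, and we code that branch by
a real. The almost disjoint family used for the coding is a Luzin set, and
this ensures that no other branch is ever coded. So the structure acquires a
projective copy while the forcing keeps all of its symmetries. We apply this
to a saturated order whose field is hidden behind $n-2$ quantifiers, and we
keep the reals that depend on a well-founded part of the order.

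Several ingredients are borrowed. Almost disjoint coding and reshaping are due
to Jensen and Solovay \cite{JS}. Generically chosen coding areas are a
standard device in projective coding; see \cite{Hof} and its references.
Well-founded supports come from Jensen's model of $\AC_\omega+\neg\DC$
\cite[Theorem 8.12]{Jech} and are used in \cite{FGK,KL}. Permutation models
supported by the well-ordered subsets of a linear order appear in
\cite{HR,Zap}. We hide a predicate in the manner of Marker's extensions
\cite{Mar}, and our blue points have the role of the odd tuples of \cite{KL}.
Kanovei and Lyubetsky \cite{KL2} have used class forcing without powerset to
reduce other consistency results to $\Z_2$.

In Section~\ref{sec:set} we derive versions of the results for set theory,
with and without powerset.

\section{Class forcing and almost disjoint coding}\label{sec:class}

The theory $\ZFC^-$ is $\ZFC$ without powerset, formulated with Collection and
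the well-ordering principle. A \emph{ground model} is a countable model $W$ of
$$\ZFC^-+\text{``every set is countable''}+V=L[a],$$
where $a$ is a real of $W$. We do not assume that $W$ is well-founded. When we
work over $W$, words such as finite and ordinal are meant in its sense,
classes are definable with parameters, and \emph{least} refers to the
canonical well-order of $L[a]$. We need the following standard facts
\cite[Sections VII.3--VII.6]{Sim}; see also \cite{KL3}.

\begin{fact}\label{fact:Z2}
\begin{enumerate}
\item The models of $\Z_2+\Sigma^1_\infty$-$\AC$ are exactly the reals of
models of $\ZFC^-+$``every set is countable''. Here $\Sigma^1_\infty$-$\DC$
corresponds to the \emph{$\DC$-scheme}, that is, dependent choice for
definable relations on sets.
\item If $\M\models\Z_2$ is countable and $a\in\M$, then the reals that $\M$
considers constructible from $a$ are the reals of a ground model of $V=L[a]$.
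This model is transitive if $\M$ is a $\beta$-model.
\item (Shoenfield) $\Sigma^1_2$-formulas are absolute between $\M$ and this
ground model, and between a model of $\ZFC^-$ and its inner models.
\end{enumerate}
\end{fact}

Since all sets are countable, the usual definition of pretameness reads as
follows. A class forcing is \emph{pretame} if for every condition $p$ and
every definable sequence $\langle D_l\mid l<\omega\rangle$ of dense classes,
there are $p^*\leq p$ and a sequence of sets $d_l\subseteq D_l$, each predense
below $p^*$.

\begin{fact}[Stanley; see {\cite[Sections 2 and 3]{HKS}}]\label{fact:pretame}
Let $W$ be a countable model of $\ZFC^-$, possibly with additional predicates,
which has a definable well-order of type $\Ord$. Let $G$ be generic for a
pretame class forcing. Then the forcing relation for each formula is
definable, every statement true in $(W[G],\in,W,G)$ is forced by a condition
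in $G$, and this structure satisfies $\ZFC^-$ in the expanded language and has
the same ordinals as $W$.
\end{fact}

\noindent In \cite{HKS} the forcing is separative and $W$ is transitive.
Neither restriction matters. One can pass to the separative quotient, and the
proofs are carried out inside $W$, so they apply to an ill-founded $W$ with
$W[G]$ understood as the quotient of the names by $G$.

Next we fix a form of almost disjoint coding. A set $r\subseteq2^{<\omega}$ is
\emph{dense} if every string has an extension in $r$. It \emph{avoids}
$y\in2^\omega$ if it contains only finitely many initial segments of $y$. A
\emph{stem} is a function $s:2^{<m}\to2$ with $m<\omega$. For stems $s,s'$ and
a finite $F\subseteq2^\omega$, write $s\sqsubseteq_Fs'$ if $s\subseteq s'$ and
$s'(b)=0$ whenever $b\in\dom s'\setminus\dom s$ is an initial segment of a
member of $F$. For a class $Y\subseteq2^\omega$, the forcing $\q(Y)$ consists
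of the pairs $(s,F)$ with $F\subseteq Y$ finite, where $(s',F')\leq(s,F)$ if
$F\subseteq F'$ and $s\sqsubseteq_Fs'$.

We say that $(s,F)$ and $(s',F')$ \emph{cohere} if $s\sqsubseteq_Fs'$ or
$s'\sqsubseteq_{F'}s$. Two conditions are compatible exactly when they cohere,
and then $(s\cup s',F\cup F')$ extends both. In particular, conditions with
the same stem are compatible. A condition $(s,F)$ can be extended to give
value $1$ to any string outside $\dom s$ that is not an initial segment of a
member of $F$. So the generic set $r$ of strings with value $1$ is dense, and
it avoids a real $y$ of the original model exactly when $y\in Y$.

The next proposition reduces Theorem~\ref{th:main} to ground models. It is the
argument of \cite{JS} in the class form used by Antos and Friedman \cite{AF},
and it is not needed for Theorem~\ref{th:con}.

\begin{proposition}\label{prop:ground}
Every countable model $V$ of $\ZFC^-+$``every set is countable'' with the
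$\DC$-scheme is a transitive submodel of a ground model with the same
ordinals.
\end{proposition}

\begin{proof}
First we add a predicate $A\subseteq\Ord$, and no sets, by forcing with
$2^{<\Ord}$. The forcing relation is defined by recursion on formulas. By
countable closure and the $\DC$-scheme, any $\omega$-sequence of dense open
classes has dense intersection. So densely many conditions decide a given
countable set of instances of a formula and provide witnesses for the true
existential ones. Hence $(V,A)\models\ZFC^-$. Every real occurs as a block of
$A$, so $V=L[A]$.

Next we force with those $s\in2^{<\Ord}$ such that every $\beta\leq\dom s$ is
countable in $L[A\cap\beta,s\res\beta]$. A condition can be extended past any
$\delta$ by appending a real coding $\delta$ and then zeros. Fix a condition
$s$ and a sequence of dense open classes $D_l$. For a large enough $m$, let
$\delta$ be least such that $L_\delta[A]$ contains $s$ and the parameters and
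is $\Sigma_m$-elementary in $(V,A)$. Then $\delta$ is countable in
$L[A\cap\delta]$. Otherwise a countable elementary submodel of $L_\delta[A]$
formed there, being transitive, would be a smaller level with the same
properties. By elementarity, conditions in $L_\delta[A]$ can be extended
within it into each $D_l$ and past each ordinal below $\delta$. So there is an
$\omega$-chain of extensions of $s$ that meets every $D_l$ and whose union has
length $\delta$. This union is a condition. Thus the forcing is pretame and
adds no sets. Let $S:\Ord\to2$ be generic.

Let $y_\beta$ be the least element of $2^\omega$ in
$L[A\cap\beta,S\res\beta]$ different from all $y_\eta$ with $\eta<\beta$. It
exists because that model contains $\langle y_\eta\mid\eta<\beta\rangle$ and
sees that $\beta$ is countable. Force with
$$\q(\{y_\beta\mid\beta\in A\})\times\q(\{y_\beta\mid S(\beta)=1\}).$$
This is pretame, since from a dense class we get a predense set by choosing
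one condition for each pair of stems occurring in it. Let $a$ code the two
generic sets. By recursion on $\beta$, the model $L[a]$ computes $y_\beta$
from $A\cap\beta$ and $S\res\beta$, and then reads off the values of $A$ and
$S$ at $\beta$. So $V\subseteq L[a]$. In particular all ordinals are countable
in $L[a]$, and it is a ground model.
\end{proof}

\section{Coding a structure by reals}\label{sec:coding}

From now on we work over a ground model $W\models V=L[a]$. Open and closed
classes in $(2^\omega)^l$ are identified with the reals coding them. We begin
with a definable version of the classical construction of a Luzin set.

\begin{lemma}\label{le:luzin}
There is an injection $t\mapsto\lambda_t$ of $W$ into $2^\omega$,
$\Sigma_1$-definable from $a$, with the following property. For every $l\geq1$
and every closed nowhere dense $C\subseteq(2^\omega)^l$, there is a set $K$
such that $(\lambda_{t_1},\dots,\lambda_{t_l})\notin C$ whenever
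$t_1,\dots,t_l$ are distinct and lie outside $K$.
\end{lemma}

\begin{proof}
Using the canonical well-order, we may take the indices to be ordinals. Let
$\gamma_\xi$ be the least limit ordinal $\gamma>\max(\xi,\omega)$ with
$\langle\lambda_\eta\mid\eta<\xi\rangle\in L_\gamma[a]$. Let $\lambda_\xi$ be
the least real lying in every dense open subset of $2^\omega$ coded in the
countable set $L_{\gamma_\xi}[a]$. This is a $\Sigma_1$-recursion, and
$\lambda_\xi\neq\lambda_\eta$ for $\eta<\xi$.

Fix a limit ordinal $\delta>\omega$. We show by induction on $l$ that every
dense open $U\subseteq(2^\omega)^l$ coded in $L_\delta[a]$ contains
$(\lambda_{\xi_1},\dots,\lambda_{\xi_l})$ whenever
$\delta\leq\xi_1<\dots<\xi_l$. For each string $b$, the class of $\vec y$ with
$(\vec y,y)\in U$ for some $y\supset b$ is dense open and coded in
$L_\delta[a]$. So it contains $(\lambda_{\xi_1},\dots,\lambda_{\xi_{l-1}})$.
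Hence the section of $U$ at this tuple is dense open. The section is coded in
$L_{\gamma_{\xi_l}}[a]$, so it contains $\lambda_{\xi_l}$.

Permuting coordinates preserves being coded in $L_\delta[a]$. So $K=\delta$
works for every $C$ coded there.
\end{proof}

Let $\A$ be a class structure with finitely many relations. Its elements are
called \emph{points}. A \emph{fact} is a tuple $e=(R,i_1,\dots,i_l)$ such that
$\A\models R(i_1,\dots,i_l)$. It is \emph{over} a class $B$ if
$i_1,\dots,i_l\in B$.

An \emph{$R$-node of length $\alpha$} is a tuple $t=(R,d_1,\dots,d_l)$, where
$l$ is the arity of $R$ and $d_1,\dots,d_l\in2^\alpha$. The $R$-nodes are
ordered by coordinatewise extension. We regard nodes as distinct from the
pairs $(\alpha,m)\in\Ord\times\omega$. For a node $t$ of length $\alpha$, let
$w(t)\subseteq\omega$ be the least real coding an ordinal $\gamma$ with
$t\in L_\gamma[a]$, and put
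$$\Lambda(t)=\{\lambda_t\}\cup\{\lambda_{(\alpha,m)}\mid m\in w(t)\}.$$
The second part of $\Lambda(t)$ will bound the search for $t$, which saves a
quantifier.

\begin{definition}
A condition in $\p$ is a pair $p=(c^p,q^p)$ as follows.
\begin{enumerate}
\item $c^p$ is a function from a set of points, denoted $\dom p$, into
$2^{<\Ord}$.
\item $q^p$ is a function on a finite set of facts over $\dom p$, and
$q^p(e)\in\q(A^p_e)$. Here, for $e=(R,i_1,\dots,i_l)$, the set $A^p_e$ is the
union of the sets
$$\Lambda(R,c^p(i_1)\res\alpha,\dots,c^p(i_l)\res\alpha)$$
over all $\alpha$ not exceeding the length of any of
$c^p(i_1),\dots,c^p(i_l)$.
\end{enumerate}
We say that $c^u$ \emph{extends} $c^p$ if $\dom p\subseteq\dom u$ and
$c^p(i)\subseteq c^u(i)$ for all $i\in\dom p$. We let $u\leq p$ if $c^u$
extends $c^p$, $\dom q^p\subseteq\dom q^u$, and $q^u(e)\leq q^p(e)$ for all
$e\in\dom q^p$.
\end{definition}

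For a class $B$ of points, let $\p_B$ consist of the conditions $p$ with
$\dom p\subseteq B$. Let $p\res B$ be the restriction of $p$ to the points in
$B$ and the facts over $B$. Nodes do not mention points. So an isomorphism
$f:Y\to Y'$ between substructures of $\A$ induces an isomorphism
$\p_Y\to\p_{Y'}$ by relabelling, which we also call $f$.

\begin{proposition}\label{prop:compat}
\begin{enumerate}
\item Conditions $p$ and $u$ are compatible if and only if $c^p(i)$ and
$c^u(i)$ are comparable at each common point, and $q^p(e)$ and $q^u(e)$ cohere
at each common fact.
\item If $u\in\p_B$ and $u\leq p\res B$, then $u$ is compatible with $p$.
\item If $f:Y\to Y'$ is an isomorphism fixing $Z\subseteq Y$ pointwise and
$Y'\cap\dom p\subseteq Z$, then $f(p\res Y)$ is compatible with $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), take coordinatewise unions, noting that $A^p_e$ grows with $c^p$.
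Item (2) follows from (1). For (3), apply (2) to
$f(p\res Y)\leq p\res Z=p\res Y'$.
\end{proof}

\begin{lemma}\label{le:pretame}
Every $\p_B$, and in particular $\p$, is pretame.
\end{lemma}

\begin{proof}
Fix $p\in\p_B$ and dense classes $D_l$ for $l<\omega$. The \emph{pattern} of a
condition $u$ on a set $X$ is the finite function sending each
$e\in\dom q^u$ over $X$ to the stem of $q^u(e)$. There are countably many
patterns on $X$.

We build functions $c_m$ with domains $X_m$, starting from $c_0=c^p$. Given
$c_m$, run through the pairs $(l,\pi)$, with $\pi$ a pattern on $X_m$, in
order type $\omega$, keeping a current function that is initially $c_m$. At
$(l,\pi)$, look for $u\in D_l$ with pattern $\pi$ on $X_m$ such that $c^u$
extends the current function. If there is one, put the least such $u$ into
$d_l$ and make $c^u$ the current function. Let $c_{m+1}$ be the coordinatewise
union of these functions. Finally let $c^*$ be the coordinatewise union of the
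$c_m$, let $X=\bigcup_mX_m$, and let $p^*=(c^*,q^p)$.

It suffices to show that each $v\leq p^*$ in $D_l$ is compatible with a member
of $d_l$. Choose $m$ such that every fact of $\dom q^v$ over $X$ is over
$X_m$, and let $\pi$ be the pattern of $v$ on $X_m$. When $(l,\pi)$ was
considered, $v$ was a candidate, so some $u$ with that pattern entered $d_l$.
Now $c^v$ extends $c^u$. A fact common to $q^u$ and $q^v$ is over
$\dom u\subseteq X$, hence over $X_m$, so its two stems are equal. Thus $u$
and $v$ are compatible.
\end{proof}

Let $G\subseteq\p$ be generic over $W$. By Proposition~\ref{prop:compat}(2),
$G_B=G\cap\p_B$ is generic for $\p_B$. So Fact~\ref{fact:pretame} applies to
$W[G]$ and to each of its inner models $W[G_B]$. In these models every set is
countable, because its name is. The structure $(W[G_B],\in,W,G_B)$ has a
definable well-order, obtained by comparing least names.

We identify subsets of $2^{<\omega}$ with reals. A \emph{$B$-name} is a set
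$\tau\subseteq\omega\times\p_B$, and its value $\tau_G$ is the set of $m$ with
$(m,u)\in\tau$ for some $u\in G$. Applying pretameness to the classes deciding
membership, we see that every real of $W[G_B]$ has a $B$-name. Such a name is
an $X$-name for some set $X\subseteq B$. Isomorphisms act on names in the
obvious way.

Let $c_i$ be the union of the $c^p(i)$ for $p\in G$, and let $A_e$ be the
union of the $A^p_e$ for $p\in G$. Let $r_e$ be the set of strings that
receive value $1$ from the stem of $q^p(e)$ for some $p\in G$.

\begin{proposition}\label{prop:generic}
The $c_i$ are pairwise distinct functions from $\Ord$ to $2$. Each $r_e$ is
dense, and it avoids $\lambda_t$ if and only if $\lambda_t\in A_e$.
\end{proposition}

\begin{proof}
The sequences $c^p(i)$ can be extended freely, and stems can be extended as in
$\q(Y)$. This gives the first two claims by density. Write $q^p(e)=(s,F)$. If
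$\lambda_t\in A^p_e$, then it is dense below $p$ to put $\lambda_t$ into $F$.
If $\lambda_t\notin A_e$, then $\lambda_t\notin F$ for all $p\in G$, and any
condition with $\lambda_t\notin F$ can be extended to put an arbitrarily long
initial segment of $\lambda_t$ into $r_e$.
\end{proof}

\section{Uniqueness of codes}\label{sec:unique}

We now show that the only branches coded in $W[G]$ are those we coded on
purpose. This takes the place of the uniqueness of generic filters for
Jensen's forcing in \cite{FGK}. The main point is that the unused part of the
Luzin set remains a Luzin set.

\begin{lemma}\label{le:preserve}
Let $X$ be a set of points and let $r\in W[G_X]$ be a dense subset of
$2^{<\omega}$. There is a set $K\in W$ such that whenever $t\notin K$ and $r$
avoids $\lambda_t$, we have $\lambda_t\in A_e$ for some fact $e$ over $X$.
\end{lemma}

\begin{proof}
All conditions in this proof belong to $\p_X$. Let $\tau$ be an $X$-name for
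$r$, and let $p$ force that $\tau$ is dense. Extend $p$ to a condition $p^*$
with domain $X$ whose sequences $c^{p^*}(i)$ are longer than all sequences
$c^u(i)$ with $u$ occurring in $\tau$. For each such $u$, either $u$ is
incompatible with $p^*$ or $c^{p^*}$ extends $c^u$. Delete from $\tau$ the
pairs of the first kind, which does not change its value below $p^*$. Now a
condition $v\leq p^*$ is compatible with a condition $u$ occurring in $\tau$
exactly when $q^v$ and $q^u$ cohere at their common facts. We will find a set
$K$ with the following property.
\begin{itemize}
\item[$(*)$] Suppose that $v\leq p^*$, $t\notin K$, $\lambda_t$ does not occur
in $q^v$, and $m<\omega$. Then there is $(b,u)\in\tau$ such that
$b\subset\lambda_t$, $|b|\geq m$, and $u$ is compatible with $v$.
\end{itemize}
This suffices. By density we may assume that $p^*\in G_X$. Suppose that
$t\notin K$ and that $\lambda_t$ is in no $A_e$ with $e$ over $X$. Then
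$\lambda_t$ occurs in no condition of $G_X$. By $(*)$, no condition of $G_X$
forces a bound on the lengths of the initial segments of $\lambda_t$ in
$\tau$. So $r$ does not avoid $\lambda_t$.

For a set $K$, a \emph{$K$-shape} $S(y_1,\dots,y_l)$ is a finite function that
assigns to facts over $X$ pairs $(s,F)$, where $s$ is a stem and $F$ is a
finite subset of $\{\lambda_t\mid t\in K\}\cup\{y_1,\dots,y_l\}$. Here
$y_1,\dots,y_l$ are variables and $l\geq0$. The $K$-shapes form a set. Put
$$Z_S=\{\vec y\in(2^\omega)^l\mid S(\vec y)=q^v\text{ for some }v\leq p^*\}.$$
Let $C_{S,m}$ consist of those $(\vec y,y)\in(2^\omega)^{l+1}$ such that
$\vec y$ is in the closure of $Z_S$ and there is no $(b,u)\in\tau$ for which
$b\subset y$, $|b|\geq m$, and $S(\vec y)$ coheres with $q^u$ at all common
facts. For a fixed $(b,u)$, the last three requirements depend on finitely
many digits of $(\vec y,y)$. So $C_{S,m}$ is closed.

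We claim that $C_{S,m}$ is nowhere dense. Otherwise it contains
$U\times\{y\mid b_0\subset y\}$ for a nonempty open $U$ and a string $b_0$
with $|b_0|\geq m$. Since $U$ is contained in the closure of $Z_S$, there are
$\vec y\in U$ and $v\leq p^*$ with $q^v=S(\vec y)$. Then $v$ is incompatible
with every $u$ such that $(b,u)\in\tau$ for some $b\supseteq b_0$. So $v$
forces that $\tau$ is not dense, a contradiction.

Let $K_0=\emptyset$. Let $K_{h+1}\supseteq K_h$ include the set given by
Lemma~\ref{le:luzin} for $C_{S,m}$, for every $K_h$-shape $S$ and every $m$.
Put $K=\bigcup_{h<\omega}K_h$. Given $v,t,m$ as in $(*)$, write
$q^v=S(\lambda_{t_1},\dots,\lambda_{t_l})$, where $S$ is a $K$-shape and
$t_1,\dots,t_l$ list without repetition the indices outside $K$ of the reals
occurring in $q^v$. Then $S$ is a $K_h$-shape for some $h$, and
$t_1,\dots,t_l,t$ are distinct. So
$(\lambda_{t_1},\dots,\lambda_{t_l},\lambda_t)\notin C_{S,m}$. Since
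$(\lambda_{t_1},\dots,\lambda_{t_l})\in Z_S$, there is a pair $(b,u)$ as
required.
\end{proof}

\begin{definition}\label{def:code}
A set $r\subseteq2^{<\omega}$ in $W[G]$ is an \emph{$R$-code} if the following
hold.
\begin{enumerate}
\item $r$ is dense.
\item Any two $R$-nodes $t,t'\in W$ such that $r$ avoids $\lambda_t$ and
$\lambda_{t'}$ are comparable.
\item For every $\alpha$, the set
$\{m\mid r\text{ avoids }\lambda_{(\alpha,m)}\}$ codes an ordinal $\gamma$,
and $r$ avoids $\lambda_t$ for some $R$-node $t\in L_\gamma[a]$ of length
$\alpha$.
\end{enumerate}
An $R$-code thus selects one $R$-node of each length. The coordinatewise union
of these nodes is a tuple of functions $\Ord\to2$, called the \emph{branch} of
$r$.
\end{definition}

\begin{theorem}\label{th:codes}
\begin{enumerate}
\item If $e=(R,i_1,\dots,i_l)$ is a fact, then $r_e$ is an $R$-code with
branch $(c_{i_1},\dots,c_{i_l})$.
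\item If $X$ is a set of points and $r\in W[G_X]$ is an $R$-code, then its
branch is $(c_{i_1},\dots,c_{i_l})$ for some fact $(R,i_1,\dots,i_l)$ over
$X$.
\item In $W[G]$, being an $R$-code is $\Pi^1_2$ in $a$. So is the assertion
that specified coordinates of the branches of two codes are equal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t_\alpha=(R,c_{i_1}\res\alpha,\dots,c_{i_l}\res\alpha)$. The nodes $t$
with $\lambda_t\in A_e$ are exactly the $t_\alpha$, and
$\lambda_{(\alpha,m)}\in A_e$ exactly when $m\in w(t_\alpha)$. So (1) follows
from Proposition~\ref{prop:generic}.

For (2), let $t_\alpha$ be the node of length $\alpha$ selected by $r$. By
Lemma~\ref{le:preserve}, for all large $\alpha$ there is a fact $e$ over $X$
with $\lambda_{t_\alpha}\in A_e$. The facts over $X$ form a set. By
Replacement in $(W[G],\in,W,G)$, a single $e$ works for unboundedly many
$\alpha$, and this $e$ is as required.

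For (3), recall that when every set is countable, a $\Pi_1$-property of reals
is $\Pi^1_2$. The following assertions are $\Sigma_1$ in $a$ over $W[G]$:
``$t\in L[a]$ and $y=\lambda_t$'', ``$g$ is the restriction of $\lambda$ to
$\{\alpha\}\times\omega$'', and ``$g'$ is the restriction of $\lambda$ to
$L_\gamma[a]$''. So clause (2) of Definition~\ref{def:code} is $\Pi_1$.
Clause (3) says that for all $\alpha$ and $g$ as above, the relation on
$\omega$ computed from $r$ and $g$ is a well-order, and that for every
isomorphism of it with an ordinal $\gamma$ and every $g'$ as above, $r$ avoids
$g'(t)$ for some $R$-node $t\in\dom g'$ of length $\alpha$. The last
quantifier is bounded, so this is $\Pi_1$ as well. Finally, two coordinates
are equal when any two selected nodes of the same length agree on them, which
is again $\Pi_1$.
\end{proof}

\section{Universal configurations}\label{sec:config}

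We next choose the structure $\A$. Fix $n\geq2$ and let $k=n-2$. We treat two
cases together. In the \emph{linear case} an order means a strict linear
order, and in the \emph{partial case} it means a strict partial order.

\begin{definition}
A \emph{configuration} is a set or class of points with the following
structure.
\begin{enumerate}
\item Each point has a \emph{height} in $\{0,\dots,k\}$. Points of height $k$
are \emph{roots}. Every other point has exactly one \emph{parent}, whose
height is one greater.
\item Each point is \emph{red} or \emph{blue}. Points of height $0$ are red,
and no red point has a red parent.
\item There is a binary relation $<$ on the roots whose restriction to the red
roots is an order.
\end{enumerate}
A subclass is \emph{closed} if it is closed under parents. Embeddings are
isomorphisms onto closed subclasses. A configuration \emph{extends} each of
its closed subclasses. It is \emph{well-founded} if it has no infinite
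descending sequence of red roots.
\end{definition}

Each point leads through its parents to a unique root. If $n=2$, then all
points are red roots, and a configuration is simply an order.

Let $Y_\xi$ be set configurations, indexed by an ordinal or by $\Ord$, which
extend $X$ and are pairwise disjoint outside $X$. Their \emph{amalgam over
$X$} is their union with the following pairs added to $<$. For red roots
$y\in Y_\xi\setminus X$ and $z\in Y_\eta\setminus X$ with $\xi\neq\eta$, we
put $y<z$ if $y<x<z$ for some red root $x\in X$. In the linear case, we also
put $y<z$ if $\xi<\eta$ and $y,z$ determine the same cut in the red roots of
$X$.

\begin{proposition}\label{prop:amalgam}
The amalgam is a configuration extending each $Y_\xi$. If every $Y_\xi$ is
well-founded, then so is the amalgam.
\end{proposition}

\begin{proof}
Consider the red roots only. In the partial case, a chain in the union of the
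given orders can pass from one $Y_\xi$ to another only through $X$, where the
orders agree. So the transitive closure of the union adds no pairs inside any
$Y_\xi$, and it is the relation we defined. In the linear case, the new points
are ordered first by their cut, then by their index, and then as in $Y_\xi$.

Suppose that $y_0>y_1>\cdots$ and that each $Y_\xi$ is well-founded. Each
$Y_\xi$ contains finitely many terms. Passing to a subsequence, we may assume
that $y_m\in Y_{\xi_m}\setminus X$ with $\xi_0<\xi_1<\cdots$. In both cases
there must then be red roots $x_m\in X$ with $y_{m+1}<x_m<y_m$. These descend
in $X$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:universal}
There is a class configuration $\U$ with the following extension property. If
$Y$ is a set configuration extending $X$, $f:X\to\U$ is an embedding, and $K$
is a set, then $f$ extends to an embedding of $Y$ that sends $Y\setminus X$
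outside $K$.
\end{proposition}

\begin{proof}
List all triples $(X,Y,f)$ in type $\Ord$, each unboundedly often. We build a
continuous chain of set configurations $U_\alpha$, starting from $\emptyset$.
If the $\alpha$-th triple has $f$ embedding $X$ into $U_\alpha$, let
$U_{\alpha+1}$ be the amalgam over $f[X]$ of $U_\alpha$ and a fresh copy of
$Y$. Otherwise let $U_{\alpha+1}=U_\alpha$. Let $\U$ be the union. Given
$X,Y,f,K$, some $U_\alpha$ contains $f[X]$ and $K\cap\U$, and the triple is
treated at a later stage.
\end{proof}

By the extension property, $\U$ has red roots, and each red root has a red
root below it. Also, \emph{a point of $\U$ is red if and only if it is not the
parent of a red point}.

Let $\A$ be the structure on the points of $\U$ with the unary relations $H_h$
(having height $h$) for $h\leq k$, the parent relation, and $<$. The colours
are \emph{not} part of $\A$. From now on, $\p$ is the forcing associated with
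this $\A$.

A \emph{support} is a closed well-founded subset of $\U$. Every finite set is
contained in a support. The union of two supports is a support, since a
descending sequence in it would have a descending subsequence in one of them.
A \emph{$j$-isomorphism} is an isomorphism between two supports, viewed as
substructures of $\A$, which preserves the colours of the points of height at
most $j$. An isomorphism of supports that preserves all colours is called
\emph{full}. It is a $j$-isomorphism for every $j$.

\begin{lemma}\label{le:extend}
Let $f:X\to Y$ be a $(j+1)$-isomorphism, let $X'\supseteq X$ be a support, and
let $K$ be a set. Then $f$ extends to a $j$-isomorphism $f':X'\to Y'$ with
$Y'\cap K\subseteq Y$. If $j<k$, we can also arrange that all roots in
$Y'\setminus Y$ are blue.
\end{lemma}

\begin{proof}
If $j\geq k$, then $f$ is full and Proposition~\ref{prop:universal} applies
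directly. So let $j<k$. We recolour $X'$. A point $i\in X$ gets the colour of
$f(i)$. A point outside $X$ keeps its colour if its height is at most $j$, and
becomes blue otherwise.

Points of height $0$ are still red. Suppose that $i$ and its parent $i'$ are
now both red. Then $i\notin X$, because $X$ is closed and $Y$ is a
configuration. So $i$ has height at most $j$ and was red before. If $i'\in X$,
then it kept its colour because $f$ is a $(j+1)$-isomorphism. If $i'\notin X$,
then it kept its colour because it is now red. So both points were red in
$X'$, which is impossible.

All red roots now lie in $X$, and $f$ maps them isomorphically onto the red
roots of $Y$. Hence the recoloured $X'$ is a well-founded configuration, and
$f$ embeds the recoloured $X$ into $\U$. Now apply
Proposition~\ref{prop:universal}.
\end{proof}

\section{Symmetric models}\label{sec:symmetric}

Let $M$ be the structure for second-order arithmetic whose numbers are those
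of $W$ and whose reals are those lying in $W[G_X]$ for some support $X$. It is
definable in $(W[G],\in,W,G)$, and it contains all the $r_e$. As a directed
union of models of ${\rm ACA}_0$, it satisfies ${\rm ACA}_0$. So every formula
is equivalent in $M$ to a $\Sigma^1_j$-formula for some $j$.

\begin{proposition}\label{prop:absolute}
If $X$ is a support, then a $\Sigma^1_2$-formula with parameters in $W[G_X]$
has the same truth value in $W[G_X]$, $M$, and $W[G]$.
\end{proposition}

\begin{proof}
The models $W[G_X]$ and $W[G]$ agree by Fact~\ref{fact:Z2}(3). Since
$\Sigma^1_1$-formulas are upward absolute, $M$ agrees with both of them on
such formulas. As $X$ was arbitrary, $\Pi^1_1$-formulas are absolute between
$M$ and $W[G]$. So $\Sigma^1_2$-formulas are upward absolute along the three
models, and the claim follows.
\end{proof}

For a formula $\varphi$ of second-order arithmetic, we write
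$p\forces\varphi(\tau)$ if $p$ forces in $\p$ that $M\models\varphi(\tau_G)$.
Here $\tau$ may be a tuple of names, and number parameters are allowed. The
next lemma says that each projective quantifier beyond the second sees just
one more level of colours.

\begin{lemma}\label{le:invariance}
Let $\varphi$ be $\Sigma^1_{j+2}$ or $\Pi^1_{j+2}$, let $f:X\to Y$ be a
$j$-isomorphism, and let $\tau$ be a tuple of $X$-names. If
$p\forces\varphi(\tau)$, then $f(p\res X)\forces\varphi(f\tau)$.
\end{lemma}

\begin{proof}
First, if the lemma holds for $\varphi$, then it holds for $\neg\varphi$.
Indeed, suppose that $p\forces\neg\varphi(\tau)$ while some
$p'\leq f(p\res X)$ forces $\varphi(f\tau)$. Then $f^{-1}(p'\res Y)$ forces
$\varphi(\tau)$. It extends $p\res X$, so it is compatible with $p$, a
contradiction. We may therefore assume that $\varphi$ is $\Sigma^1_{j+2}$, and
we argue by induction on $j$.

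Let $j=0$. Every extension of $p\res X$ in $\p_X$ is compatible with $p$. So
by Proposition~\ref{prop:absolute}, $p\res X$ forces in $\p_X$ that
$\varphi(\tau)$ holds in $W[G_X]$. Hence $f(p\res X)$ forces in $\p_Y$ that
$\varphi(f\tau)$ holds in $W[G_Y]$, and we apply
Proposition~\ref{prop:absolute} again.

Now let $f$ be a $(j+1)$-isomorphism, and suppose that
$p\forces\exists y\,\psi(y,\tau)$, where $\psi$ is $\Pi^1_{j+2}$. Fix
$p'\leq f(p\res X)$. Since $f^{-1}(p'\res Y)\leq p\res X$, this condition and
$p$ have a common extension $u$. Strengthening $u$, we may assume that
$u\forces\psi(\sigma,\tau)$, where $\sigma$ is an $X'$-name for a support
$X'\supseteq X$. By Lemma~\ref{le:extend}, extend $f$ to a $j$-isomorphism
$f':X'\to Y'$ with $Y'\cap\dom p'\subseteq Y$. By induction,
$f'(u\res X')\forces\psi(f'\sigma,f\tau)$. Moreover,
$$f'(u\res X')\leq f(u\res X)\leq p'\res Y=p'\res Y',$$
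so $f'(u\res X')$ is compatible with $p'$. Thus the conditions forcing
$\exists y\,\psi(y,f\tau)$ are dense below $f(p\res X)$.
\end{proof}

\begin{lemma}\label{le:inner}
Let $B\subseteq\U$ be a closed well-founded class. Then all reals of $W[G_B]$
belong to $M$. For each formula $\varphi$, the collection of tuples
$z\in W[G_B]$ with $M\models\varphi(z)$ is definable in
$(W[G_B],\in,W,G_B)$.
\end{lemma}

\begin{proof}
A tuple $\tau$ of $B$-names consists of $X$-names for some closed set
$X\subseteq B$, and $X$ is a support. This gives the first claim. By
Lemma~\ref{le:invariance} for the identity on $X$, we have
$M\models\varphi(\tau_G)$ if and only if $p\forces\varphi(\tau)$ for some
$p\in G_B$. This gives the second.
\end{proof}

So as long as a problem posed in $M$ has solutions in $W[G_B]$, we can choose
among them using the well-order of $W[G_B]$. By Replacement, an
$\omega$-sequence of such choices is coded by a real of $W[G_B]$, and hence
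lies in $M$. All the choice principles in $M$ will be proved in this way.

\section{Models of $\Sigma^1_\infty$-$\AC+\Sigma^1_n$-$\DC+\neg\Pi^1_n$-$\DC$}
\label{sec:models}

For a support $X$, list the supports containing $X$ in type $\Ord$, each
unboundedly often, and form the amalgam over $X$ of disjoint copies of them.
By recursion along $\Ord$, Proposition~\ref{prop:universal} embeds this
amalgam into $\U$ over $X$. We call the image $B_X$, and we write $Y_\xi$ for
the images of the copies. By Proposition~\ref{prop:amalgam}, $B_X$ is a closed
well-founded class. For every support $Y\supseteq X$ and every set $K$, there
is a full isomorphism $f:Y\to Y_\xi$ fixing $X$ pointwise with
$Y_\xi\cap K\subseteq X$.

\begin{lemma}\label{le:witness}
If $X$ is a support, $z\in W[G_X]$, and $M\models\exists y\,\varphi(y,z)$,
then $M\models\varphi(y,z)$ for some $y\in W[G_{B_X}]$.
\end{lemma}

\begin{proof}
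Let $\tau$ be an $X$-name for $z$. Below a condition forcing
$\exists y\,\varphi(y,\tau)$, there are densely many $p$ that force
$\varphi(\sigma,\tau)$ for some support $Y\supseteq X$ and some $Y$-name
$\sigma$. Given such a $p$, take $f:Y\to Y_\xi$ as above with
$Y_\xi\cap\dom p\subseteq X$. By Lemma~\ref{le:invariance}, $f(p\res Y)$
forces $\varphi(f\sigma,\tau)$. By Proposition~\ref{prop:compat}(3), it is
compatible with $p$. Since $f\sigma$ is a $B_X$-name, the lemma follows by
density.
\end{proof}

\begin{lemma}\label{le:AC}
$M\models\Z_2+\Sigma^1_\infty$-$\AC$.
\end{lemma}

\begin{proof}
Let the parameters of $\varphi$ lie in $W[G_X]$, where $X$ is a support. By
Lemma~\ref{le:inner} for $B=X$ and Separation, $\{m\mid M\models\varphi(m)\}$
belongs to $W[G_X]$. This proves comprehension. If
$M\models\forall m\,\exists y\,\varphi(m,y)$, then by Lemma~\ref{le:witness}
each $m$ has a witness in $W[G_{B_X}]$. The sequence of least such witnesses
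lies in $M$ by Lemma~\ref{le:inner}.
\end{proof}

\begin{lemma}\label{le:DC}
$M\models\Sigma^1_n$-$\DC$, and the first term of the sequence can be
prescribed.
\end{lemma}

\begin{proof}
Let $X$ be a support such that $W[G_X]$ contains the parameters and the first
term. Let $B$ be the class of points whose root is blue or belongs to $X$. It
is closed and well-founded. By Lemma~\ref{le:inner}, it suffices to show that
if $\psi$ is $\Sigma^1_n$, $z\in W[G_B]$, and
$M\models\exists y\,\psi(y,z)$, then there is a witness in $W[G_B]$. We can
then choose least witnesses recursively. By pairing, we may assume that $\psi$
is $\Pi^1_{n-1}$.

If $n=2$, this follows from Proposition~\ref{prop:absolute}. So let $k\geq1$,
and note that $\psi$ is $\Pi^1_{(k-1)+2}$. Let $\tau$ be a $Z$-name for $z$,
where $Z\subseteq B$ is a support. Suppose that $p\forces\psi(\sigma,\tau)$,
where $\sigma$ is a $Y$-name for a support $Y\supseteq Z$. By
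Lemma~\ref{le:extend}, the identity on $Z$ extends to a $(k-1)$-isomorphism
$f:Y\to Y'$ such that $Y'\cap\dom p\subseteq Z$ and all roots in
$Y'\setminus Z$ are blue. Then $Y'\subseteq B$. The condition $f(p\res Y)$
forces $\psi(f\sigma,\tau)$ and is compatible with $p$. By density, there is a
witness in $W[G_B]$.
\end{proof}

\begin{lemma}\label{le:fail}
In $M$, an instance of $\Pi^1_n$-$\DC$ fails. In the linear case, $\LDC$ fails
for a $\Delta^1_{n+1}$ linear preorder. The only parameter used is $a$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:codes}, each $H_h$-code $x$ has branch $c_i$ for a unique
point $i=\pt(x)$ of height $h$, and every point has a code in $M$. By
Proposition~\ref{prop:absolute}, the definitions in Theorem~\ref{th:codes}(3)
are correct in $M$. Let $R$ be $<$ or the parent relation. Then
$R(\pt(x),\pt(y))$ holds if and only if $M$ contains an $R$-code whose branch
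consists of the branches of $x$ and $y$. This is a $\Sigma^1_3$-condition on
the codes $x$ and $y$.

Let $D_h$ be the collection of $H_h$-codes in $M$ of red points. The
collection $D_0$ consists of all $H_0$-codes, so it is $\Pi^1_2$. An
$H_{h+1}$-code $x$ is in $D_{h+1}$ exactly when there is no $y\in D_h$ such
that $\pt(x)$ is the parent of $\pt(y)$. By induction, $D_h$ is
$\Pi^1_{h+2}$ in $M$. So $D=D_k$ is $\Pi^1_n$, and the relation
$$y\prec x\iff x,y\in D\text{ and }\pt(y)<\pt(x)$$
is $\Sigma^1_{n+1}$. The collection $D$ is nonempty and has no $\prec$-minimal
element.

Suppose that a real of $M$ codes a $\prec$-descending sequence
$\langle x_m\mid m<\omega\rangle$. It lies in $W[G_X]$ for some support $X$.
By Theorem~\ref{th:codes}(2), the points $\pt(x_m)$ form a descending sequence
of red roots of $X$ in $W[G]$. This is impossible, because the order on these
roots has a rank function in $W$.

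Let $\theta(x,y)$ say that $y\in D$ and that $y\prec x$ if $x\in D$. This
$\Sigma^1_{n+1}$-relation is total in $M$. It has no infinite path in $M$,
since a path would descend from its second term on. Write $\theta(x,y)$ as
$\exists w\,\chi(x,y,w)$ with $\chi$ in $\Pi^1_n$. Then dependent choice fails
for the $\Pi^1_n$-formula $\chi(x_0,y_0,y_1)$.

In the linear case, let $x\preceq y$ mean that $x,y\in D$ and
$\pt(x)\leq\pt(y)$. This linear preorder is $\Sigma^1_{n+1}$. It is also
$\Pi^1_{n+1}$, because for $x,y\in D$ it is the negation of $y\prec x$. We
have just seen that it has neither a least element nor an infinite descending
sequence.
\end{proof}

In the partial case the amalgam does not depend on the order of the indices.
This extra symmetry gives $\LDC$.

\begin{lemma}\label{le:LDC}
In the partial case, $M\models\LDC$.
\end{lemma}

\begin{proof}
Let $\preceq$ be a nonempty linear preorder, definable in $M$ from parameters
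with $X$-names for a support $X$. Suppose that its strict part $\prec$ has no
infinite descending sequence in $M$, and let $B=B_X$. By
Lemma~\ref{le:witness}, the field of $\preceq$ meets $W[G_B]$. This part of
the field has a $\preceq$-least element, since otherwise Lemma~\ref{le:inner}
would give a descending sequence in $M$. Let $\rho$ be a $Z$-name for such an
element, where $Z$ is a support and $X\subseteq Z\subseteq B$. We claim that
$\rho_G$ is least in the whole field.

If not, there are a support $Y\supseteq Z$, a $Y$-name $\sigma$, and a
condition $p$ forcing that $\preceq$ is a linear preorder, that
$\sigma\prec\rho$, and that no real of $W[G_B]$ is strictly below $\rho$.
Choose a full isomorphism $f:Y\to Y_\xi$ fixing $X$ pointwise with
$Y_\xi\cap(Z\cup\dom p)\subseteq X$, and let $Z'=f[Z]$.

For red roots $y,z\in Z\setminus X$, each of the relations $y<f(z)$ and
$f(y)<z$ holds exactly when $y<x<z$ for some red root $x\in X$. There are no
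other relations between $Z\setminus X$ and $Z'\setminus X$. So the map $g$
that agrees with $f$ on $Z$ and with $f^{-1}$ on $Z'$ is a full automorphism
of the support $Z\cup Z'$.

Since $f\rho$ is a $B$-name, $p\forces f\rho\not\prec\rho$. We have
$p\res(Z\cup Z')=p\res Z$, so Lemma~\ref{le:invariance} for $g$ gives
$$f(p\res Z)\forces\rho\not\prec f\rho.$$
The same lemma for $f$ gives $f(p\res Y)\forces f\sigma\prec f\rho$. The
condition $f(p\res Y)$ extends $f(p\res Z)$ and is compatible with $p$. By
linearity, a common extension of $f(p\res Y)$ and $p$ forces
$f\sigma\prec f\rho\preceq\rho$. Since $f\sigma$ is a $B$-name, this
contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Fact~\ref{fact:Z2}(1) and Proposition~\ref{prop:ground}, $\M$ is contained
in a ground model $W$ with the same numbers and ordinals. If every real of
$\M$ is constructible, we instead use Fact~\ref{fact:Z2}(2) with
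$a=\emptyset$. Build $M$ over $W$. It contains the reals of $W$. By
Proposition~\ref{prop:absolute}, its well-orders represent exactly the
ordinals of $W$. By Lemmas~\ref{le:AC}--\ref{le:LDC}, it satisfies
$T_n^{\rm lin}$ in the linear case and $T_n^{\rm par}$ in the partial case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:con}]
Given a countable $\M\models\Z_2$ and $a\in\M$, build $M$ over the ground
model $W$ of Fact~\ref{fact:Z2}(2). This proves (1). The construction is
arithmetical in the elementary diagram of $\M$, so it needs no strength in the
metatheory. If $\M$ is the minimal $\beta$-model, then all of its reals are
constructible in it, and $W$ and $W[G]$ are transitive with the ordinals of
$\M$. By Proposition~\ref{prop:absolute}, $M$ is a $\beta$-model. This proves
(2). In both cases we can take $a=\emptyset$, which makes the failures
parameter-free.

For (3), suppose that $\Z_2$ does not prove $\forall x\,\varphi(x)$, where
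$\varphi$ is $\Sigma^1_2$. Choose $\M$ and $a$ with $\M\models\neg\varphi(a)$.
By absoluteness, $\neg\varphi(a)$ holds in $W$ and in $M$. So $T$ does not
prove $\forall x\,\varphi(x)$. On the other hand, by Fact~\ref{fact:Z2}(2),
dependent choice holds whenever all reals are constructible from a single one.
So $T$ proves the $\Pi^1_4$-sentence $\forall x\,\exists y\,(y\notin L[x])$,
which $\Z_2$ does not prove.
\end{proof}

\section{Models of set theory with and without powerset}\label{sec:set}

The \emph{Reflection Principle} says that each formula is absolute to some
transitive set containing its parameters. Over $\ZFC^-$ it is equivalent to
the $\DC$-scheme \cite[Section 11]{FGK}. So Theorem~\ref{th:con} and
Fact~\ref{fact:Z2}(1) sharpen \cite[Theorem 1.2]{FGK} as follows.

\begin{corollary}
If $\ZFC^-$ is consistent, then it does not prove the Reflection Principle. If
$\ZFC^-$ has a transitive model, then the Reflection Principle fails in a
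transitive model of $\ZFC^-$ of the least possible height.
\end{corollary}

With powerset available, the same forcing gives a new proof of
\cite[Theorem 1.1(3)]{KL} and adds to it either of our two conclusions about
linear orders.

\begin{theorem}\label{th:ZF}
For each $n\geq2$, some cardinal-preserving generic extension of $L$ has an
inner model of $\ZF+\AC_\omega+\Sigma^1_n$-$\DC$ in which a parameter-free
instance of $\Pi^1_n$-$\DC$ fails. We can arrange either of the following in
this inner model.
\begin{enumerate}
\item Some nonempty parameter-free $\Delta^1_{n+1}$ linear preorder on reals
has neither a least element nor an infinite descending sequence.
\item Every linear order without an infinite descending sequence is a
well-order.
\end{enumerate}
\end{theorem}

\begin{proof}
We regard $L$ as a countable model and let $W$ be its $L_{\omega_1}$, with
$a=\emptyset$. Then $\p$ has size $\aleph_1$ in $L$. Let $G$ be $L$-generic.
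The proof of Lemma~\ref{le:pretame} applies to all $\omega$-sequences of dense
sets in $L$. So cardinals are preserved, and each $L[G_B]$ has the same reals
as $W[G_B]$. Let $N=L(M)$. In $N$ there is a surjection
$\Phi:\Ord\times M\to N$ definable from $M$. An \emph{$N$-formula} is an
assertion about reals that is evaluated in $N$ and may use $M$ and ordinals as
parameters.

We claim that Lemma~\ref{le:invariance} holds for $N$-formulas $\varphi$ and
full isomorphisms $f:X\to Y$. Suppose that $p\forces\varphi(\tau)$ and
$p'\leq f(p\res X)$. By Proposition~\ref{prop:universal}, extend $f$ to the
closure of $X\cup\dom p$, sending the new points outside $\dom p'$. Then
extend it to an automorphism $\pi$ of $\U$ by a back-and-forth construction of
length $\omega_1$. Since $\pi$ permutes the supports, it fixes the canonical
name for $M$. So $\pi(p)\forces\varphi(f\tau)$. The points common to $\pi(p)$
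and $p'$ lie in $Y$, and $\pi(p)\res Y=f(p\res X)$. Hence $\pi(p)$ is
compatible with $p'$, which proves the claim.

The proofs of Lemmas~\ref{le:inner}, \ref{le:witness}, \ref{le:AC}
and~\ref{le:LDC} use Lemma~\ref{le:invariance} only for full isomorphisms. So
they apply to $N$-formulas, with $L[G_B]$ in place of $(W[G_B],\in,W,G_B)$.
Every element of $N$ has the form $\Phi(\xi,z)$ with $z\in M$, so
comprehension for $N$-formulas shows that the reals of $N$ are exactly those
of $M$. This gives the projective assertions, including (1) in the linear
case.

Given nonempty sets $\langle E_m\mid m<\omega\rangle$ in $N$, let $\xi_m$ be
least such that $\Phi(\xi_m,y)\in E_m$ for some $y\in M$. The choice scheme
for $N$-formulas selects such a $y$ for each $m$. Thus
$N\models\AC_\omega$.

In the partial case, let $E\in N$ be a linear order without an infinite
descending sequence. Each nonempty subset of $E\cap\Phi[\{\xi\}\times M]$ in
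$N$ pulls back to a linear preorder on reals, so it has a least element by
$\LDC$ for $N$-formulas. Thus these pieces of $E$ are well-ordered by the
order of $E$. They are indexed by ordinals, so $E$ is well-orderable. A
well-orderable linear order without an infinite descending sequence is a
well-order.
\end{proof}

\section{Open Questions}

Proposition~\ref{prop:ground} uses dependent choice in the model we start
from. We do not know whether the choice scheme is enough.

\begin{question}
Does every countable model of $\Z_2+\Sigma^1_\infty$-$\AC$ have an extension
with the same numbers and ordinals that satisfies $\Sigma^1_\infty$-$\DC$?
\end{question}

For $n\geq3$, the preorder $\preceq$ of Lemma~\ref{le:fail} is in fact
$\Pi^1_n$. For $n=2$ its field is $\Pi^1_2$, but we only showed that the
relation is $\Delta^1_3$.

\begin{question}
Does $\Z_2+\Sigma^1_\infty$-$\AC$ prove $\LDC$ for $\Pi^1_2$ linear preorders?
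\end{question}

The proof of Lemma~\ref{le:preserve} depends on each condition mentioning only
finitely many members of the Luzin set, so it does not transfer directly to an
uncountable cardinal.

\begin{question}
Does Theorem~\ref{th:main} have an analogue for Kelley--Morse set theory?
\end{question}

\begin{thebibliography}{99}

\bibitem{AF} C. Antos and S.-D. Friedman, \emph{Hyperclass forcing in
Morse--Kelley class theory}, J. Symb. Log. 82 (2017); arXiv:1510.04082.

\bibitem{FGK} S.-D. Friedman, V. Gitman and V. Kanovei, \emph{A model of
second-order arithmetic satisfying AC but not DC}, J. Math. Log. 19 (2019),
1850013; arXiv:1808.04732.

\bibitem{Hof} S. Hoffelner, \emph{Global $\Sigma$-separation and fixed-level
$\Pi$-uniformization in forcing extensions of $L$}, arXiv:2611.37334.

\bibitem{HKS} P. Holy, R. Krapf and P. Schlicht, \emph{Characterizations of
pretameness and the Ord-cc}, Ann. Pure Appl. Logic 169 (2018);
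arXiv:1710.10825.

\bibitem{HR} P. Howard and J. E. Rubin, \emph{Consequences of the Axiom of
Choice}, American Mathematical Society, 1998.

\bibitem{Jech} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{JS} R. B. Jensen and R. M. Solovay, \emph{Some applications of almost
disjoint sets}, in: Mathematical Logic and Foundations of Set Theory,
North-Holland, 1970, 84--104.

\bibitem{Kan} V. Kanovei, \emph{On descriptive forms of the countable axiom of
choice} (Russian), in: Investigations on Nonclassical Logics and Set Theory,
1979, 3--136.

\bibitem{KL} V. Kanovei and V. Lyubetsky, \emph{On the significance of
parameters and the projective level in the Choice and Comprehension axioms},
arXiv:2407.20098.

\bibitem{KL2} V. Kanovei and V. Lyubetsky, \emph{Jensen $\Delta^1_n$ reals by
means of ZFC and second-order Peano arithmetic}, Axioms 13 (2024).

\bibitem{KL3} V. Kanovei and V. Lyubetsky, \emph{Notes on the equiconsistency
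of ZFC without the Power Set axiom and second order PA}, arXiv:2507.11643.

\bibitem{Mar} D. Marker, \emph{Non $\Sigma_n$ axiomatizable almost strongly
minimal theories}, J. Symb. Log. 54 (1989), 921--927.

\bibitem{MW} S. M\"uller and B. Wcis{\l}o, \emph{A model with fragments of
projective determinacy and failures of DC}, arXiv:2505.16628.

\bibitem{Sim} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic},
2nd ed., Cambridge University Press, 2009.

\bibitem{Zap} J. Zapletal, \emph{Dynamical ideals and the axiom of choice},
arXiv:2404.10612.

\end{thebibliography}

\end{document}
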